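# Extended Affine Lie Algebras without Tameness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study extended affine Lie algebras that are not assumed to be tame. If the anisotropic roots generate a nonzero finitely generated group, the algebra is an orthogonal sum of a Lie torus and a null system in the sense of Morita and Yoshii. Null systems of null rank one with finite-dimensional root spaces are classified by positively graded Lie bialgebras. In higher null rank we classify the simple null systems that satisfy Kac's conditions and have abelian zero row. They correspond to even exponential polynomials. Exactly three families have finite growth, and all the others have exponentially large root multiplicities.

## Introduction

Extended affine Lie algebras (EALAs) originate in the work of Høegh-Krohn and Torresani [HT], and their root systems were determined in [A-P]. Morita and Yoshii [MY] allowed any field of characteristic 0 and infinite-dimensional Cartan subalgebras, obtaining the locally extended affine Lie algebras (LEALAs). Neither [A-P] nor [MY] requires an EALA to be tame, but the later structure theory does. Neher [N2] constructed all tame EALAs of finite null rank from Lie tori and showed that their root multiplicities are bounded. The conjugacy theorem of [CNPY] also assumes tameness.

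The obstacle was identified in [MY, §9]. There are *null systems*, in which every root is isotropic, and they can be attached to an affine algebra without changing its core. Morita and Yoshii observed that a classification, even in null rank one, would have to include these algebras. We take up this problem here.

In §2 we prove that null systems are the only new ingredient. A LEALA whose anisotropic roots generate a nonzero finitely generated group is an orthogonal sum $\mathcal L\oplus N$ of its centreless core and a null system, and we determine which sums occur. The tame case is Neher's theorem. In §3 we settle null rank one for algebras with finite-dimensional root spaces: the missing datum is a positively graded Lie bialgebra.

From null rank two on there are finitely generated *simple* null systems. Following Kac [K1], we consider those that are generated by the rows $-1,0,1$ of a $\mathbb Z$-grading and have irreducible first row. We also assume that the zero row is abelian. In §4 we show that, over an algebraically closed field, such systems with finite-dimensional root spaces correspond to even exponential polynomials $a$ on a lattice with $a(0)=0$. In §6 we prove that the growth is finite exactly when $a$ is a multiple of
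$$\ell^2,\qquad 2-\chi-\chi^{-1},\qquad\text{or}\qquad 2-\varepsilon-\varepsilon' .$$
Here $\ell$ is additive, $\chi$ is a character, and $\varepsilon,\varepsilon'$ are distinct characters of order two. In every other case the multiplicities are exponentially large. The main tool is in §5: under a mild condition on $a$, any two independent vectors of a root space outside the zero row generate a free Lie algebra. In particular, Neher's bound fails exponentially without tameness, already for toroidal root systems of nullity two.

The algebras of §4 are instances of the continuum contragredient Lie algebras of Saveliev and Vershik [SV]. The first two families above are the Poisson and sine algebras known from [SV] and [FFZ]. Vershik notes in [V] that polynomial growth severely restricts the Cartan operator. Theorem 6.2 gives the exact restriction for symmetric convolution operators that annihilate the constants. That exponential polynomials produce finite-dimensional weight spaces goes back to Berman and Billig [BB]. Detecting free subalgebras through the Cartan matrix $\left(\begin{smallmatrix}2&2\\2&2\end{smallmatrix}\right)$ is Kac's idea, also used in [M2] and [AM]. That method needs a root with $\alpha([L_\alpha,L_{-\alpha}])\neq0$. A null system has no such root, and §5 gets around this.

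We do not classify all simple null systems, nor the LEALAs whose anisotropic roots generate a group that is not finitely generated.

## §1 Null systems

Let $F$ be a field of characteristic 0. We follow [MY], with the numbering of its arXiv version. An *admissible triple* $(L,H,\mathcal B)$ is a Lie algebra $L$ with a nondegenerate invariant symmetric form $\mathcal B$ and a root decomposition $L=\bigoplus_{\xi\in R}L_\xi$ relative to $H=L_0$. Each root has the form $\xi=\mathcal B(t_\xi,\cdot)$ with $t_\xi\in H$, and
$$[x,y]=\mathcal B(x,y)\,t_\xi\qquad(x\in L_\xi,\ y\in L_{-\xi}).$$
The form $(\xi,\eta)=\mathcal B(t_\xi,t_\eta)$ divides $R$ into the anisotropic roots $R^\times$ and the isotropic roots $R^0$.

The triple is a *LEALA* if $R^\times$ is irreducible and the anisotropic root vectors are locally ad-nilpotent. It is an *EALA* if also $\dim H<\infty$, and a *null system* if $R^\times=\emptyset$. The *null rank* is the rank of the group $\langle R^0\rangle$, when this group is free. "Finite-dimensional root spaces" refers to the $L_\xi$ with $\xi\ne0$.

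In a LEALA one has $(R,R^0)=0$ [MY, 3.4]. Modulo the radical of the form, $R^\times$ is a locally finite irreducible root system, which is finite for an EALA [MY, 3.7]. The *core* $L_c$, generated by the anisotropic root spaces, is a perfect ideal. Hence its centralizer is $L_c^\perp$. The algebra is *tame* if $L_c^\perp\subset L_c$.

Let $(N,H_N,\mathcal B)$ be a null system. All $t_\delta$ are central, so
$$M(N)=[N,N]/([N,N]\cap H_N)\cong\bigoplus_{\delta\ne0}N_\delta$$
is a graded Lie algebra with trivial zero component and a nondegenerate invariant form.

Conversely, let $M$ be graded by a torsion-free abelian group $G$, with $M_0=0$ and with a nondegenerate invariant form pairing $M_\alpha$ with $M_{-\alpha}$. Let $D\subset\operatorname{Hom}(G,F)$ be a finite-dimensional subspace separating $G$. The double extension [MR]
$$N=M\oplus D\oplus D^*\tag{1.1}$$
is a null system with $H_N=D\oplus D^*$ and $M(N)=M$. Here $D$ acts by degree derivations, $D^*$ is central, and $D,D^*$ are isotropic and dual to each other. For $x\in M_\alpha$ and $y\in M$, the bracket $[x,y]$ acquires the term $(x,y)\operatorname{ev}_\alpha\in D^*$.

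**Definition 1.1.** A null system $N$ is *simple* if $M(N)$ is nonabelian and has no graded ideals other than $0$ and itself.

## §2 The splitting theorem

Let $\mathcal L=\bigoplus\mathcal L_\alpha^\lambda$ be a centreless Lie torus of type $(\Delta,\Lambda)$, with $\Delta$ finite and $\Lambda$ free of finite rank. We fix a nondegenerate graded invariant form $(\cdot,\cdot)$ on it. Let $\mathcal D$ be the space of degree derivations $\partial_\theta$, $\theta\in\operatorname{Hom}(\Lambda,F)$. We use the following results of Neher ([N1]; see also [CNPY, §2]).

- The spaces $\mathcal L_\alpha^\lambda$ are finite-dimensional.
- The centroid is a group algebra $\bigoplus_{\mu\in\Xi}F\chi^\mu$ for a subgroup $\Xi\subset\Lambda$.
- $\operatorname{Der}\mathcal L=\operatorname{ad}\mathcal L\rtimes\operatorname{CDer}\mathcal L$, where $\operatorname{CDer}\mathcal L=\bigoplus_\mu\chi^\mu\mathcal D$.
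- The skew elements of $\operatorname{CDer}\mathcal L$ form the subalgebra $\operatorname{SCDer}\mathcal L=\bigoplus_\mu\chi^\mu\{\partial_\theta\mid\theta(\mu)=0\}$.

**Definition 2.1.** A *gluing datum* $(\mathcal L,N,\rho)$ consists of $\mathcal L$ as above, a null system $N$, and a homomorphism $\rho:N\to\operatorname{SCDer}\mathcal L$ such that:

- (G1) $\rho(H_N)\subset\mathcal D$, and the induced map $\operatorname{ev}:\Lambda\to H_N^*$ is injective;
- (G2) $\ker\rho=Z^\perp$ for an ideal $Z$ of $N$ with $Z\subset Z^\perp$.

Condition (G2) resembles the coisotropy condition for Courant algebroids in [LM]. By (G1), $\rho(N_\delta)$ lies in $\chi^\mu\mathcal D$ if $\delta=\operatorname{ev}_\mu$, and is zero if there is no such $\mu$. So by (G2), $Z_{-\delta}$ is dual to the finite-dimensional space $\rho(N_\delta)$. Hence there is a unique alternating map $\sigma:\mathcal L\times\mathcal L\to Z$ with
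$$\mathcal B(\sigma(x,y),n)=(\rho(n)x,y)\qquad(n\in N).$$
On the orthogonal sum $\mathcal L\oplus N$ we put
$$[x+n,\ y+n']=\big([x,y]+\rho(n)y-\rho(n')x\big)+\big(\sigma(x,y)+[n,n']\big).\tag{2.1}$$

**Theorem 2.2.** (1) *For every gluing datum, $\mathcal L\oplus N$ is a LEALA with Cartan subalgebra $\mathcal L_0^0\oplus H_N$ and core $\mathcal L\oplus Z$. It is tame if and only if $\ker\rho=Z$.*

(2) *Every LEALA for which $\langle R^\times\rangle$ is nonzero and finitely generated arises in this way.*

*Proof.* (1) The form is invariant by the definition of $\sigma$. So pairing the Jacobi sum of three elements with a fourth gives an alternating 4-form. We check that it vanishes, according to the number of arguments in $\mathcal L$.

- With at most one such argument, this is the Jacobi identity of $N$.
- With two, it holds because $\rho$ is a homomorphism.
- With three, it holds because each $\rho(n)$ is a derivation.
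- With four, it follows from the Jacobi identity of $\mathcal L$ and $\rho(Z)=0$.

Centroidal derivations kill $\mathcal L_0^0$. Hence $\mathcal L_\alpha^\lambda$ has weight $\alpha+\operatorname{ev}_\lambda$ and $N_\delta$ has weight $\delta$. By (G1) the zero weight space is $\mathcal L_0^0\oplus H_N$. The functional $\operatorname{ev}_\lambda$ is represented by an element of the isotropic space $Z$, so
$$(\alpha+\operatorname{ev}_\lambda,\ \beta+\operatorname{ev}_\mu)=(\alpha,\beta).$$
Thus the anisotropic roots are the weights of the nonzero $\mathcal L_\alpha^\lambda$ with $\alpha\neq0$, and they form an irreducible set. Their root vectors are ad-nilpotent because $\mathcal L_0^0$ has only finitely many weights.

The core lies in $\mathcal L\oplus Z$ and projects onto $\mathcal L$. If $x+n$ centralizes it, then $\operatorname{ad}x+\rho(n)=0$ on $\mathcal L$, so $x=0$ and $\rho(n)=0$. Therefore $L_c^\perp=\ker\rho=(\mathcal L\oplus Z)^\perp$. The homogeneous components of $\mathcal L\oplus Z$ are finite-dimensional, so $L_c=\mathcal L\oplus Z$. The tameness criterion follows.

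(2) Put $C=L_c^\perp$ and $Z=L_c\cap C$. Lifting a base of the finite root system $\Delta$ to $R^\times$ splits $\langle R^\times\rangle$ as $Q(\Delta)\oplus\Lambda$, with $\Lambda\subset\langle R^0\rangle$. This makes $\mathcal L=L_c/Z$ a centreless Lie torus ([MY, §8], [CNPY, §2]), on which $\mathcal B$ induces a nondegenerate form. The algebra $L$ acts on $\mathcal L$ by skew derivations. The kernel of this action is $C$, because $L_c$ is perfect.

Let $N$ be the preimage of $\operatorname{CDer}\mathcal L$ in $L$, and let $\rho$ be its action. Then $N$ is a graded subalgebra containing $C$, and
$$L=L_c+N,\qquad L_c\cap N=Z.$$

Suppose that $n\in N\cap L_\xi$ is orthogonal to $Z$. It defines a linear form on a finite-dimensional component of $\mathcal L$, so $n-y\in C$ for some $y\in L_c$. Then $y\in L_c\cap N=Z$, and so $n\in C$. On the other hand, an element of $Z$ orthogonal to $N$ is orthogonal to $L$, hence zero. So $Z_{-\xi}$ is dual to the finite-dimensional space $(N/C)_\xi$.

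Consequently, for $y\in L_c$ the linear form $\mathcal B(y,\cdot)|_N$ is represented by a unique element of $Z$. With $P=L_c\cap N^\perp$ we obtain
$$L_c=P\oplus Z,\qquad L=P\oplus N,\qquad P\perp N.$$
Invariance gives $[N,P]\subset P$. Identifying $P$ with $\mathcal L$, it also gives (2.1).

Put $H_N=H\cap N$. Since $N$ commutes with $P\cap H=\mathcal L_0^0$, the triple $(N,H_N,\mathcal B)$ is admissible. It is null, because an anisotropic root space lies in $L_c$ and meets $Z$ trivially. We have already proved (G2). Finally, an element of $\Lambda\subset H^*$ vanishes on $\mathcal L_0^0$, so it is determined by its restriction to $H_N$. This is (G1). ∎

## §3 Null rank one

A *positively graded Lie bialgebra* is a space $\mathfrak b=\bigoplus_{j\ge1}\mathfrak b_j$, with $\dim\mathfrak b_j<\infty$, carrying a Lie bialgebra structure of degree zero. Its graded dual $\mathfrak b^\vee$ is another one.

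Its Drinfeld double [D] is $M=\mathfrak b\oplus\mathfrak b^\vee$, with $\mathfrak b_j^*$ placed in degree $-j$. This is a $\mathbb Z$-graded Lie algebra with $M_0=0$ and a nondegenerate invariant form. Let $U$ be a space with a nondegenerate symmetric form. We add $U$ to (1.1) as a central orthogonal summand and obtain a null system
$$N(\mathfrak b,U)=M\oplus Fd\oplus Fc\oplus U,$$
where $d$ acts on $M_j$ by $j$ and $\mathcal B(c,d)=1$.

**Theorem 3.1.** (1) *The null systems of null rank one with finite-dimensional root spaces are exactly the $N(\mathfrak b,U)$ for which the degrees occurring in $\mathfrak b$ generate $\mathbb Z$. Two of them are isomorphic as triples if and only if $U\cong U'$ and $\mathfrak b'$ is isomorphic to $\mathfrak b$ or to $\mathfrak b^\vee$.*

(2) *Every EALA of null rank one with $R^\times\neq\emptyset$ and finite-dimensional root spaces is of the form $\mathcal L\oplus N(\mathfrak b,U)$. Here $\dim U<\infty$, and $\mathcal L$ is a centreless Lie torus graded by a subgroup $\Lambda\subset\mathbb Z$. The map $\rho$ kills $M\oplus Fc\oplus U$, and $\rho(d)$ acts on $\mathcal L^j$ by $j$. Conversely, all such data give EALAs.*

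*Proof.* (1) Let $\delta$ generate the root group, and put $c=t_\delta$. Choose an isotropic $d\in H_N$ with $\delta(d)=1$, and let $U$ be the orthogonal complement of $Fc+Fd$ in $H_N$. Then $U$ is central, and $N$ is recovered from $M=M(N)$ and $U$ as above.

Since $M_0=0$, the algebra $M$ is the direct sum of the isotropic subalgebras $M_{>0}$ and $M_{<0}$. This is a graded Manin triple, so $M$ is the double of $\mathfrak b=M_{>0}$.

An isomorphism of triples sends $\delta$ to $\pm\delta'$. It therefore identifies $\mathfrak b'$ with $\mathfrak b$ or $\mathfrak b^\vee$. It also identifies $U\cong(H_N\cap c^\perp)/Fc$ with $U'$. The converse is clear.

(2) Write $\langle R^0\rangle=\mathbb Z\delta$ and apply Theorem 2.2. Then $\Lambda\subset\mathbb Z\delta$, and the argument for (1) gives $N=N(\mathfrak b,U)$. In rank at most one, $\theta(\mu)=0$ with $\mu\ne0$ forces $\theta=0$. Thus $\operatorname{SCDer}\mathcal L=\mathcal D$, and $\rho$ is as stated. Conversely, this $\rho$ satisfies (G1) and (G2), with $Z=Fc$ if $\Lambda\neq0$ and $Z=0$ otherwise. ∎

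**Remark 3.2.** Over $\mathbb C$, and for $\Lambda\neq0$, the subalgebra $\mathcal L\oplus Fc\oplus Fd$ is an affine Kac–Moody algebra [ABGP]. The algebras of [MY, Example 9.3] have zero bracket and zero cobracket on $\mathfrak b$.

A perfect $\mathbb Z$-graded Lie algebra with finite-dimensional components and trivial zero component is never finitely generated, unless it is zero ([M1, Lemma 22]; see [AM, §4]). So null rank one admits no simple null system with finite-dimensional root spaces and $M(N)$ finitely generated.

## §4 Simple null systems

From now on $F$ is algebraically closed, and $\Lambda=\mathbb Z^m$ with $m\ge1$.

Let $\mathcal R$ be a commutative algebra and $K$ a linear operator on it. Following [SV], let $\tilde{\mathfrak g}(\mathcal R,K)$ be generated by three copies $e(\mathcal R)$, $h(\mathcal R)$, $f(\mathcal R)$ of $\mathcal R$, subject to $[h(\mathcal R),h(\mathcal R)]=0$ and
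$$[e(\varphi),f(\psi)]=h(\varphi\psi),\quad[h(\theta),e(\varphi)]=e(\varphi K\theta),\quad[h(\theta),f(\psi)]=-f(\psi K\theta).$$
As in [K1, Ch. I], $\tilde{\mathfrak g}=\mathfrak F^-\oplus h(\mathcal R)\oplus\mathfrak F^+$, where $\mathfrak F^+$ is free on $e(\mathcal R)$ and $\mathfrak F^-$ is free on $f(\mathcal R)$. The components of the $\mathbb Z$-grading with $\deg e=1$ and $\deg f=-1$ are called *rows*.

For $X$ in row $r\geq1$, define $\Theta_X$ by
$$[f(\psi_{r-1}),\dots[f(\psi_1),X]\dots]=e\big(\Theta_X(\psi_1,\dots,\psi_{r-1})\big).$$
The relations show the following.

(4.1) *If $X$ is a Lie monomial in $e(\varphi_1),\dots,e(\varphi_r)$, then $\Theta_X$ is an integer combination, independent of $(\mathcal R,K)$, of expressions built from the $\varphi_i$ by $r-1$ operations $(E,E')\mapsto E\cdot K(\psi_jE')$. Each $\varphi_i$ and each $\psi_j$ is used once.*

Now let $a:\Lambda\to F$ be a nonzero even function. Take $\mathcal R=F[\Lambda]$ and $Kt^k=a(k)t^k$. With $e_k=e(t^k)$, and similarly for $f$ and $h$,
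$$[e_k,f_l]=h_{k+l},\qquad[h_k,e_l]=a(k)e_{k+l},\qquad[h_k,f_l]=-a(k)f_{k+l}.$$
The form
$$(e_k,f_l)=\delta_{k+l,0},\qquad(h_k,h_l)=a(k)\delta_{k+l,0}$$
is invariant on rows $-1,0,1$. So it extends uniquely to a graded invariant symmetric form on $\tilde{\mathfrak g}$. (See [K1, Ch. I] or the proof of [K2, Theorem 2.2]; finite dimension is not used there.) Let
$$S(a)=\bigoplus_{r\in\mathbb Z,\ n\in\Lambda}S^r_n$$
be the quotient by its radical. An element $X$ of a positive row vanishes in $S(a)$ exactly when $\Theta_X=0$. The element $h_k$ vanishes exactly when $a(k)=0$.

The translates of $a$ span a finite-dimensional space if and only if $a$ is an *exponential polynomial*, that is, a finite sum
$$a=\sum_\zeta P_\zeta\,\zeta\tag{4.2}$$
with characters $\zeta:\Lambda\to F^\times$ and polynomials $P_\zeta$. Evenness means $P_{\zeta^{-1}}(k)=P_\zeta(-k)$.

**Proposition 4.1.** *The algebra $S(a)$ is graded-simple. Its components are finite-dimensional if and only if $a$ is an exponential polynomial.*

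*Proof.* A nonzero graded ideal contains some $e_k$ or $f_k$, by the description of the radical. It then contains every $h_l$, and hence every $e_l$ and $f_l$.

Let $a$ be an exponential polynomial and $X\in S^r_n$ with $r\geq1$. Write
$$\Theta_X(t^{k_1},\dots,t^{k_{r-1}})=\Phi_X(k_1,\dots,k_{r-1})\,t^{n+\sum k_j}.$$
By (4.1), $\Phi_X$ is a combination of products of $r-1$ functions of the form $a(p+\sum_{j\in J}k_j)$, with $p\in\Lambda$ and $J\subset\{1,\dots,r-1\}$. These products span a finite-dimensional space, and $X\mapsto\Phi_X$ is injective. The negative rows are dual to the positive ones.

For the converse, note that
$$[f_k,[e_p,e_{-p}]]=\big(a(k-p)-a(k+p)\big)e_k.\tag{4.3}$$
So $S^2_0$ is isomorphic to the span of the functions $(T_p-T_{-p})a$, where $T_p$ denotes translation. Suppose that it is finite-dimensional, and let $b$ be a basis vector of $\Lambda$. The functions $(T_{jb}-T_{-jb})a$, $j\geq1$, are linearly dependent, so a nonzero Laurent polynomial in $T_b$ kills $a$. Hence the translates of $a$ span a finite-dimensional space. ∎

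If $a(0)=0$, then $S^0_0=0$. So (1.1), with $D=\operatorname{Hom}(\mathbb Z\times\Lambda,F)$, gives a simple null system $N(a)$ of null rank $m+1$. If the support of $a$ generates $\Lambda$, then $S(a)$ is generated by $e_0$, $f_0$ and finitely many $h_k$.

Let $N$ be a simple null system with root group $\mathbb Z\times\Lambda$, and write $M=M(N)=\bigoplus M^r$ by rows. The first two conditions below are those of Kac [K1].

- (K1) $M^{-1}$, $M^0$ and $M^1$ generate $M$.
- (K2) $M^1$ is an irreducible graded $M^0$-module.
- (K3) $M^0$ is abelian.

**Theorem 4.2.** *The algebras $M(N)$ with finite-dimensional components that satisfy* (K1)–(K3) *are exactly the $S(a)$, where $a$ is an even exponential polynomial with $a(0)=0$ whose support generates $\Lambda$. The function $a$ is determined by the graded algebra and its form.*

*Proof.* These $S(a)$ satisfy the conditions. Conversely, let $M$ satisfy them. An element of $M^0$ that kills $M^1$ also kills its dual $M^{-1}$, and so it is central. Thus $M^0$ acts faithfully on $M^1$.

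By (K2) and (K3), $M^1$ is free of rank one over a graded quotient field of $U(M^0)$. The zero component of this graded field is finite-dimensional, so it is $F$. Hence the graded field is $F[\Lambda']$ for a subgroup $\Lambda'\subset\Lambda$. The roots generate $\mathbb Z\times\Lambda$, so (K1) forces $\Lambda'=\Lambda$.

Thus $M^1$ has a basis $e_k$, $k\in\Lambda$, on which $M^0$ acts by multiplication operators. Let $f_k$ be the basis of $M^{-1}$ with $(e_k,f_l)=\delta_{k+l,0}$. The identity
$$(z,[e_k,f_l])=([z,e_k],f_l)\qquad(z\in M^0)$$
shows that $[e_k,f_l]$ depends only on $k+l$. Call it $h_{k+l}$. The same identity shows that these elements span $M^0$.

The element $h_k$ acts on $M^1$ as $a(k)t^k$ for some scalar $a(k)$, and $(h_k,h_{-k})=a(k)$. So $a$ is even, $a(0)=0$, and the support of $a$ generates $\Lambda$. Now $M$ is a quotient of $\tilde{\mathfrak g}$ on which the form is nondegenerate, so $M=S(a)$. By Proposition 4.1, $a$ is an exponential polynomial.

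Finally, $a(k)=0$ if $M^0_k=0$. Otherwise $a(k)$ is the scalar by which $\operatorname{ad}z\operatorname{ad}z'$ acts on $M^1$, for any $z\in M^0_k$ and $z'\in M^0_{-k}$ with $(z,z')=1$. ∎

## §5 Free subalgebras

Let $C=(c_{ij})$ be a $2\times2$ matrix. A *$C$-system* in a Lie algebra is a family $u_i,v_i,z_i$ $(i=1,2)$, with $u_1,u_2$ linearly independent, such that
$$[u_i,v_j]=\delta_{ij}z_i,\qquad[z_i,u_j]=c_{ij}u_j.$$
Let $\mathfrak f$ be the free Lie algebra on $y_1,y_2$. For $w\in\mathfrak f$ of length $\nu\ge2$ we have
$$[w(u_1,u_2),v_j]=(\nabla_jw)(u_1,u_2),$$
where $\nabla_jw\in\mathfrak f$ has length $\nu-1$ and depends only on $w$ and $C$.

Let $\mathfrak n(C)$ be the positive part of the contragredient Lie algebra $\mathfrak g(C)$. A word $w$ of length $\nu$ vanishes in $\mathfrak n(C)$ exactly when it is killed by all $(\nu-1)$-fold products of the $\nabla_j$. Hence bihomogeneous words that are independent in $\mathfrak n(C)$ remain independent in any $C$-system, and iterated brackets with the $v_j$ detect this.

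**Lemma 5.1.** (1) *Suppose that $C$ is symmetric and that some $\mathbb Q$-linear map $F\to\mathbb Q$ is positive on all its entries. Then $\mathfrak n(C)=\mathfrak f$.*

(2) *Suppose that $c_{21}\ne0$ and that $2c_{12}+jc_{11}\neq0$ for all integers $j\geq0$. Then $\mathfrak n(C)$ contains a free Lie algebra on two bihomogeneous generators.*

*Proof.* (1) By the Gabber–Kac argument [K2, Proposition 9.11], the relations of $\mathfrak n(C)$ are generated in degrees $\beta=k_1\alpha_1+k_2\alpha_2$ with $k_1+k_2\geq2$ and $(\beta,\beta)=2(\rho,\beta)$. This equation reads
$$k_1(k_1-1)c_{11}+2k_1k_2c_{12}+k_2(k_2-1)c_{22}=0,$$
and it has no such solution.

(2) Rescaling the second row, we may assume that $C$ is symmetric. The hypothesis says that every $\beta_n=\alpha_2+n\alpha_1$, $n\geq0$, is a root of $\mathfrak g(C)$. Since $2\alpha_1$ is not a root, root vectors for $\pm\beta_n$ and $\pm\beta_{n+2}$ give a $C'$-system. The entries of $C'$ are
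$$(\beta_i,\beta_j)=c_{22}+(i+j)c_{12}+ij\,c_{11},\qquad i,j\in\{n,n+2\}.$$
Choose a $\mathbb Q$-linear map that is positive on $c_{11}$ if $c_{11}\ne0$, and positive on $c_{12}$ otherwise. For large $n$ it is positive on all entries of $C'$, and (1) applies. ∎

In both cases the bihomogeneous components of $\mathfrak n(C)$ grow exponentially along some ray.

In a null system, $[u,v]$ is central whenever $u$ and $v$ have opposite degrees, so Lemma 5.1 cannot be used directly. Instead we shift the degree of $v$ by $s$, cancel a factor $a(s)$, and only then put $s=0$. The next two results do not assume $a(0)=0$.

**Theorem 5.2.** *Let $a$ be an even exponential polynomial that does not vanish identically on any subgroup of finite index. Then any two linearly independent elements $u_1,u_2\in S^r_n$, $r\ne0$, generate a free Lie algebra.*

*Proof.* By symmetry we may take $r\geq1$. Let $\Gamma$ be the group generated by the characters in (4.2). Let $\Lambda'$ be the common kernel of its torsion elements, a subgroup of finite index. Let $\mathcal E$ be the ring of functions on $\Lambda'$ generated by the polynomials and by $\Gamma$. The group $\Gamma|_{\Lambda'}$ is torsion-free, and distinct characters are independent over the polynomials. So $\mathcal E$ is an integral domain. By hypothesis, $a\neq0$ in $\mathcal E$.

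Let $\tau_s$ be the derivation of $\mathfrak F^+$ with $\tau_se_k=e_{k+s}$. Thus $\operatorname{ad}h_s=a(s)\tau_s$ on $\mathfrak F^+$. For a combination $Y$ of monomials in the $f_k$, let $Y(s)$ be obtained by adding $s$ to the first index of each monomial. The pairing of two monomials is a polynomial in values of $a$ at sums of their indices. So all the pairings below are elements of $\mathcal E$ as functions of $s\in\Lambda'$.

Lift $u_1,u_2$ to homogeneous elements of $\mathfrak F^+$. Choose $v_1,v_2\in\mathfrak F^-$ of degree $(-r,-n)$ with $(u_i,v_j)=\delta_{ij}$, and put
$$A_{ij}(s)=(\tau_{-s}u_i,\ v_j(s)).$$
The bracket $[u_i,v_j(s)]$ is a multiple of $h_s$. Pairing it with $h_{-s}$ shows that
$$[u_i,v_j(s)]=A_{ij}(s)\,h_s\quad\text{in }S(a).\tag{5.1}$$
This also holds when $a(s)=0$, since then $h_s=0$. As $\tau_0u_i=ru_i$, we have $A(0)=r\cdot1$. So $\det A\neq0$ in $\mathcal E$.

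Let $w\in\mathfrak f$ be homogeneous of length $\nu\ge2$, with $w(u_1,u_2)=0$ in $S(a)$. In the Lie algebra $F\tau_s\ltimes\mathfrak F^+$, replace one occurrence of $u_i$ in $w(u_1,u_2)$ by $\tau_s$, and sum over all occurrences. The result is an element $W_i(s)\in\mathfrak F^+$. By (5.1),
$$0=[w(u_1,u_2),v_j(s)]=a(s)\sum_iA_{ij}(s)W_i(s)\quad\text{in }S(a).$$
Hence, for every monomial $Y$ of degree $-(\nu-1)(r,n)$,
$$a(s)\,\det A(s)\,\big(W_i(s),Y(-s)\big)=0.$$
Since $\mathcal E$ is a domain, the last factor vanishes on $\Lambda'$. Putting $s=0$ gives $W_i(0)=0$ in $S(a)$.

Now $\tau_0$ acts on a word in $u_1,u_2$ as $r$ times its length. So $W_i(0)=r(\nabla_iw)(u_1,u_2)$, where $\nabla_i$ is formed with the matrix $C$ whose entries are all $1$. The relations between $u_1$ and $u_2$ are graded by length, because different lengths lie in different rows. We have shown that they are stable under the $\nabla_i$, and there are none of length one. So every relation vanishes in $\mathfrak n(C)$, which is $\mathfrak f$ by Lemma 5.1(1). ∎

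**Corollary 5.3.** *Let $P$ be an even polynomial that is neither constant nor the square of an additive map $\ell:\Lambda\to F$. Then there is $c>1$ such that $\dim S(P)^r_0\ge c^r$ for infinitely many $r>0$.*

*Proof.* If $\dim S^2_0\ge2$, apply Theorem 5.2. Otherwise, by (4.3), the functions $P(k+p)-P(k-p)$ of $k$ span a space of dimension at most one. This space contains all partial derivatives of $P$ of odd order. Hence $\deg P=2$ and the quadratic part has rank one. So $P=c_0+\ell^2$ with $c_0\ne0$ and $\ell\neq0$.

In this case $S^2_0\neq0$. Choose $u_2\in S^2_0$ and $v_2\in S^{-2}_0$ with $(u_2,v_2)=1$, and put $u_1=e_0$ and $v_1=f_0$. By (4.3) and its mirror image, $[u_2,v_1]=[u_1,v_2]=0$. Also $[u_1,v_1]=h_0$ and $[u_2,v_2]=2h_0$. This is a $C$-system with $C=c_0\left(\begin{smallmatrix}1&2\\2&4\end{smallmatrix}\right)$, and Lemma 5.1(1) applies. ∎

## §6 Classification of finite growth

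Let $a$ be as in (4.2). We compare $S(a)$ with an algebra attached to two points of the torus $\operatorname{Hom}(\Lambda,F^\times)$.

Let $x=(x_1,\dots,x_m)$, and let $\partial$ denote the partial derivatives. Expand $\varphi\in F[\Lambda]$ at a character $\chi$ by means of the homomorphism
$$j_\chi:F[\Lambda]\to F[[x]],\qquad t^k\mapsto\chi(k)\exp(k\cdot x).$$
Then
$$j_\chi(K\varphi)=\sum_\zeta P_\zeta(\partial)\,j_{\chi\zeta}(\varphi).\tag{6.1}$$

Fix a character $\eta\neq1$, and put $P=P_1$ and $Q=P_\eta$. Keeping only the points $1$ and $\eta$ in (6.1) gives the algebra $\mathcal R'=F[[x]]\times F[[x]]$ with the operator
$$K'(\varphi,\varphi')=\big(P(\partial)\varphi+Q(\partial)\varphi',\ \ Q(-\partial)\varphi+P(\partial)\varphi'\big).$$
On row $r$ of $\tilde{\mathfrak g}(\mathcal R',K')$, consider the linear forms that send $X$ to the constant term of a component of some $\Theta_X(\psi_1,\dots,\psi_{r-1})$. Let $\gamma_r(P,Q)$ be the dimension of their span. We call $(P,Q)$ *large* if, for some $c>1$, we have $\gamma_r\geq c^r$ for infinitely many $r$. We write $|n|$ for the maximum norm on $\Lambda$.

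**Lemma 6.1.** (1) *There is a constant $B$ such that $\gamma_r(P,Q)\le\sum_{|n|\le Br^2}\dim S(a)^r_n$ for all $r\ge1$.*

(2) *If $Q$ has degree $d>\deg P$ and leading part $Q_d$, then $\gamma_r(P,Q)\ge\gamma_r(0,Q_d)$.*

(3) *If $P\neq0$, then $\gamma_r(P,Q)\geq\dim S(P)^r_n$ for all $n$.*

*Proof.* Let $q=r\max_\zeta\deg P_\zeta$. By (4.1), the constant terms depend only on the $q$-jets of the $\varphi_i$ and $\psi_j$. Thus $\gamma_r$ is the rank of a finite matrix whose entries are polynomial in the coefficients of $P$ and $Q$.

(1) Choose monomials and linear forms giving a nonzero minor of size $\gamma_r$. Replace each $\varphi_i\in\mathcal R'$ by a Laurent polynomial whose expansions at $1$ and $\eta$ have the same $q$-jets as the two components of $\varphi_i$. By Hermite interpolation, its exponents can be taken to be $O(r)$. Do the same for each $\psi_j$, requiring also that its $q$-jets vanish at the other points of the finite set $\{\zeta,\eta\zeta\mid P_\zeta\ne0\}$.

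In (4.1), $K$ is applied only to multiples of some $\psi_j$. So these other points contribute nothing to (6.1) up to the order that matters. By induction on the expressions, the values of the new $\Theta_X$ at $1$ and $\eta$ are the old constant terms. These values are linear forms on row $r$ of $S(a)$, and the new monomials involve only degrees with $|n|=O(r^2)$. This proves (1).

(2) Rescaling $x$ and multiplying $K'$ by a nonzero scalar do not change $\gamma_r$. So for $\lambda\neq0$ we may replace $P(\partial)$ and $Q(\partial)$ by $\lambda^dP(\partial/\lambda)$ and $\lambda^dQ(\partial/\lambda)$. At $\lambda=0$ this polynomial family becomes $(0,Q_d)$, and the rank cannot increase under specialization.

(3) Use the elements $(\exp(k\cdot x),0)$ of $\mathcal R'$. The constant terms are then the values of the functions $\Phi_X$ for $S(P)$. ∎

We say that $S(a)$ has *finite growth* if $\dim S^r_n$ is bounded by a polynomial in $|r|+|n|$.

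**Theorem 6.2.** *Let $a\ne0$ be an even exponential polynomial with $a(0)=0$. Then $S(a)$ has finite growth if and only if $a$ is a multiple of one of the following:*

1. *$\ell^2$, with $\ell:\Lambda\to F$ additive;*
2. *$2-\chi-\chi^{-1}$, with $\chi$ a character;*
3. *$2-\varepsilon-\varepsilon'$, with $\varepsilon,\varepsilon'$ distinct characters of order two.*

*In these cases the multiplicities are at most $1$, $1$ and $4$ respectively. In all other cases there are $c>1$ and $B$ such that, for infinitely many $r$, one has $\dim S^r_n\geq c^r$ for some $n$ with $|n|\le Br^2$.*

*Proof.* Multiplying $a$ by a nonzero scalar amounts to rescaling $f_k$ and $h_k$.

We first prove the bounds. Suppose that a graded homomorphism from $\tilde{\mathfrak g}$ is injective on row 1. Every $X$ of a positive row in its kernel has $\Theta_X=0$. So the multiplicities of the target bound those of $S(a)$.

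In case 1 let $g=\ell$. In case 2 let $g=\omega-\omega^{-1}$, where $\omega$ is a character with $\omega^2=\chi$. The Poisson and sine algebras have a basis $X_{r,k}$ with
$$[X_{r,k},X_{s,l}]=g(sk-rl)\,X_{r+s,k+l}.$$
The elements $e_k=X_{1,k}$, $f_k=X_{-1,k}$ and $h_k=-g(k)X_{0,k}$ satisfy our relations with $a=-g^2$.

In case 3, the matrix $(P_{\zeta\zeta'})$, indexed by the four elements of $\langle\varepsilon,\varepsilon'\rangle$, is the Cartan matrix of type $A_3^{(1)}$. Send $e_k$ to $\sum_\zeta\zeta(k)E_\zeta\otimes t^k$, where the $E_\zeta$ are the Chevalley generators, and treat $f_k$ and $h_k$ in the same way. This gives a homomorphism into $\mathfrak g(A_3^{(1)})\otimes F[\Lambda]$. The nonzero degrees of $\mathfrak g(A_3^{(1)})$ in the principal grading have dimension at most 4.

For the remaining assertions, by Lemma 6.1(1) it suffices to assume that no pair $(P,P_\eta)$ is large, and to deduce that $a$ is in the list. By Corollary 5.3 and Lemma 6.1(3), $P$ is constant or equal to $\ell^2$. If $P_\eta=0$ for all $\eta\neq1$, then $a=P$, and $a(0)=0$ gives case 1. So let $Q=P_\eta\neq0$ for some $\eta\ne1$.

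We shall construct $C$-systems in $\tilde{\mathfrak g}(\mathcal R',K')$. In each of them $u_i$ lies in a positive row, $v_i$ lies in the opposite row, and $u_i$ is detected by a constant term. If $C$ satisfies Lemma 5.1(2), then $(P,Q)$ is large.

*Step 1.* Let $d$ be the lowest degree occurring in $Q$. Suppose that $P=0$, or that $P=\ell^2$ and $d<2$. Choose $\xi\in F^m$ at which the degree $d$ part of $Q$ takes a value $q\ne0$, and put $\theta=(\xi\cdot x)^d/d!$. Then
$$P(\partial)\theta=0,\qquad Q(\partial)\theta=q,\qquad Q(-\partial)\theta=\pm q.$$
The elements
$$u_1=e(1,0),\quad u_2=e(0,1),\quad v_1=f(\theta,0),\quad v_2=f(0,\theta)\tag{6.2}$$
give a $C$-system with $C=\left(\begin{smallmatrix}0&\pm q\\q&0\end{smallmatrix}\right)$. So $(P,Q)$ is large, contrary to assumption. In particular $P\neq0$.

*Step 2.* If $\deg Q>\deg P$, then $(P,Q)$ is large by Step 1 and Lemma 6.1(2). Only two possibilities remain. Either $P=\ell^2\neq0$ and $Q$ is a quadratic form, or $P$ and $Q$ are both constant.

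*Step 3.* Consider the first possibility. Choose $\xi$ with $p=P(\xi)\neq0$ and $q=Q(\xi)\ne0$, and put $z=\xi\cdot x$. On $F[z]$, the operator $P(\partial)$ acts as $p\,d^2/dz^2$, and $Q(\pm\partial)$ acts as $q\,d^2/dz^2$. For $r\geq1$ put
$$u_1=(\operatorname{ad}e(z,0))^{r-1}e(1,0),\qquad v_1=(\operatorname{ad}f(1,0))^{r-1}f(z^{r+1},0),$$
$$u_2=e(0,1),\qquad v_2=f(0,z^2/2).$$
Clearly $[u_1,v_2]=[u_2,v_1]=0$.

To compute $[u_1,v_1]$, give $F[z,y^{\pm1}]$ the Poisson bracket
$$\{\varphi y^i,\psi y^j\}=(j\varphi'\psi-i\varphi\psi')y^{i+j}.$$
The assignments
$$e(\varphi,0)\mapsto\varphi y,\qquad f(\psi,0)\mapsto-p\psi y^{-1},\qquad h(\theta,0)\mapsto p\theta'$$
respect the relations for $\varphi,\psi,\theta\in F[z]$. They send $u_1$ and $v_1$ to nonzero multiples of $y^r$ and $z^2y^{-r}$. Since $\{y^r,z^2y^{-r}\}=-2rz$, we may rescale $v_1$ so that $[u_1,v_1]=h(\theta,0)$ with $\theta''=1$.

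The same model shows that $(\operatorname{ad}f(z,0))^{r-1}u_1$ is a nonzero multiple of $e(1,0)$. So $u_1$ is detected by a constant term. We have obtained a $C$-system with
$$C=\begin{pmatrix}rp&q\\rq&p\end{pmatrix}.$$
For large $r$, the element $2q/(rp)$ is not an integer. Then Lemma 5.1(2) applies, and this possibility is excluded.

*Step 4.* Thus $P$ is a nonzero constant, which we scale to $2$, and every $P_\eta$ is constant. Taking $\theta=1$ in (6.2) gives $C=\left(\begin{smallmatrix}2&Q\\Q&2\end{smallmatrix}\right)$. By Lemma 5.1(2), $-P_\eta$ is a nonnegative integer for every $\eta\neq1$. Moreover
$$P_{\eta^{-1}}=P_\eta,\qquad\sum_{\eta\ne1}(-P_\eta)=2,$$
the second equation being $a(0)=0$. So the characters $\eta\neq1$ occurring in $a$ are a pair $\chi\neq\chi^{-1}$, or one character of order two taken twice, or two distinct characters of order two. These are cases 2 and 3. ∎

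Together, Theorems 4.2 and 6.2 classify the simple null systems of finite growth that satisfy (K1)–(K3), in every null rank, in terms of their algebras $M(N)$.

**Remark 6.3.** In case 3 we have $\dim S^2_n=2$ when $\varepsilon(n)=\varepsilon'(n)=-1$. So the hypothesis of Theorem 5.2 cannot be omitted.

**Example 6.4.** Let $\Lambda=\mathbb Z$ and $a(k)=k^4$. By (4.3), $\dim S^2_0=2$. By Theorem 5.2, $\dim S^{2j}_0$ is at least the dimension of the degree $j$ part of a free Lie algebra on two generators, which is asymptotic to $2^j/j$.

Let $\mathfrak g$ be a finite-dimensional simple Lie algebra, and let $\mathcal L=\mathfrak g\otimes F[t_1^{\pm1},t_2^{\pm1}]$. Let $\rho$ project $N(a)=S(a)\oplus D\oplus D^*$ onto $D\cong\mathcal D$. This is a gluing datum with $Z=D^*$.

The resulting EALA has the same root system as the toroidal algebra of nullity two, and over $\mathbb C$ it satisfies the axioms of [A-P]. Its root spaces are finite-dimensional, and the centralizer of its core is graded-simple modulo the centre. Yet its isotropic root multiplicities grow exponentially.
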